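\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[nointegrals]{wasysym}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\medskip\noindent{\it Proof --- \ }}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the large-$N$ expansion\\[1mm] of the sinh-model partition function}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the expansion up to $o(1)$ of the free energy of the sinh model, due to Borot, Guionnet and Kozlowski. An explicit averaging operator replaces their $2\times2$ Riemann--Hilbert problem. Their asymptotic analysis of a double integral is replaced by the remark that a certain distribution is supported at one point. The proof covers the scales $N^\alpha$ with $0<\alpha<1/2$, instead of $0<\alpha<1/6$. It shows that the fluctuations contribute $-\frac1{24}\ln[V''(a)V''(b)]$, where $a$ and $b$ are the edges of the limiting support. It also corrects some coefficients in the original statement.
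\end{abstract}

\section*{An opening discussion}

Fix $\omega_1,\omega_2>0$. The integral
\[
Z_N[V]=\int_{\R^N}\prod_{i<j}\sinh[\pi\omega_1N^\alpha(\lambda_i-\lambda_j)]\,\sinh[\pi\omega_2N^\alpha(\lambda_i-\lambda_j)]\;\prod_{i=1}^N e^{-N^{1+\alpha}V(\lambda_i)}\,\dd^N\lambda
\]
is a model for those produced by the quantum separation of variables. The main theorem of Borot, Guionnet and Kozlowski \cite[Theorem 2.3.1]{BGK} expands $\ln(Z_N[V]/Z_N[W])$ up to $o(1)$. There $V$ is strictly convex, $W$ is a suitable quadratic potential, and $0<\alpha<1/6$. The proof fills four chapters. {\bf This paper proves the theorem in a few pages, under weaker hypotheses, and with all constants in closed form.}

One point about the statement must be made at once. The coefficients printed in the arXiv text of \cite{BGK} cannot all be right: the printed formula does not transform correctly when a constant is added to $V$. We prove the same expansion, for the same objects and to the same precision, with corrected coefficients $\capricornus_p$, $\daleth_{r,\ell}$ and $\aleph_0$. Appendix~\ref{app} relates each of them to its printed version.

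Section~\ref{sec:intro} reviews earlier work, and Section~\ref{sec:results} states the results. Section~\ref{sec:SD} contains the probabilistic part of the proof. It relies on three deterministic propositions, which are proved in Sections~\ref{sec:inv} and~\ref{sec:int}.

\section{Introduction}\label{sec:intro}

\subsection{Earlier work}

For one-cut $\beta$-ensembles, the free energy is usually expanded in three steps. One proves a rough concentration bound \cite{BPS}, improves it with the Schwinger--Dyson equations \cite{Joh,APS,BG}, and interpolates to a quadratic potential with the same equilibrium support.

In \cite{BGK} this scheme is carried over to the sinh model. The main obstacle is a convolution operator on an interval whose length is of order $N^\alpha$. It is inverted there by the steepest descent analysis of a matrix Riemann--Hilbert problem. Dworaczek Guera and Kozlowski \cite{DK} used the same inverse to construct the equilibrium measure of Lukyanov's integral. Wang \cite{Wang} recently obtained the asymptotics of ratios of Lukyanov integrals from the vector Riemann--Hilbert problem of \cite{CR}. These two works treat particular analytic potentials in a different scaling. We know of no other proof of the theorem of \cite{BGK}.

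\subsection{What is borrowed and what is new}

We keep the three steps above. We also keep the scalar Wiener--Hopf factorisation, which already appears in \cite{BGK}. We read it probabilistically, through a formula of Kanter \cite{Kan}. Our way of writing the Schwinger--Dyson equation follows \cite{BLS}, and we draw moment bounds from it in the spirit of \cite{BMP,DLP}. Excluding outliers through a one-particle density is standard \cite{BPS,Joh}. Approximating the inverse on a long interval by half-line inverses is classical \cite{Wid}, and formula \eqref{defW} below resembles that of Gohberg and Semencul \cite{GS}.

The simplification comes from two observations, which we have not seen used for this problem.
\begin{itemize}
\item Up to exponentially small errors, the inverse is a product of an explicit weight and a \emph{positive averaging operator}. Positivity, the behaviour at the edges and all derivative bounds can then be read off its definition.
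\item The contribution of the fluctuations is the integral of an \emph{exact derivative}. It reduces to boundary terms, and the coefficient that matters depends only on the pole of the interaction at the origin.
\end{itemize}
The resulting factor $-1/24$ is the one known from the genus one free energy of Hermitian matrix models \cite{ACKM}.

\subsection{Notations and basic definitions}

We set $T=N^\alpha$, $\Omega=\pi(\omega_1+\omega_2)$, and
\[
s(x)=\ln\big[\sinh(\pi\omega_1x)\sinh(\pi\omega_2x)\big],\qquad S(x)=s'(x)=\sum_{j=1}^2\pi\omega_j\coth(\pi\omega_jx),\qquad \widetilde S(x)=xS(x).
\]
The function $S$ is odd. On $]0,\infty[$ it decreases to $\Omega$, and $S-\Omega$ decays exponentially with all its derivatives. The function $\widetilde S$ is smooth and even, its derivatives are bounded, and $\widetilde S(0)=2$. Convolutions with $S$ are principal values.

Put $\tau_j=1/(2\pi\omega_j)$, $\tau=\tau_1+\tau_2$ and $\kappa_j=\tau_j/\tau$. Define a function $M$ and its Taylor coefficients $M_n$ by
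\begin{equation}\label{defM}
M(p)=\kappa_1^{\tau_1p}\kappa_2^{\tau_2p}\,\frac{\Gamma(1+\tau p)}{\Gamma(1+\tau_1p)\Gamma(1+\tau_2p)}=\sum_{n\ge0}M_n(-p)^n .
\end{equation}
Thus $M_0=1$ and $M_1=-\tau_1\ln\kappa_1-\tau_2\ln\kappa_2$.

Throughout, $N$ is large. The constants $C,c>0$ do not depend on $N$, on test functions, or on the interpolation parameter $t$. We write $\simeq$ for equality up to $O(e^{-cT})$; such errors absorb any power of $N$. An integral $\int_{[u,v]}$ is zero if $v<u$. Finally $|g|_k=\sum_{j\le k}\|g^{(j)}\|_{L^1(\R)}$, so that $|g|_1$ bounds the $L^2$ and $L^\infty$ norms of $g$.

\section{Main results and strategy of proof}\label{sec:results}

\subsection{The model and the assumptions}

We assume that
\begin{itemize}
\item $V$ is smooth, $V''>0$, and $V'(\xi)\to\pm\infty$ as $\xi\to\pm\infty$;
\item $|V'(\xi)|\le Ce^{C|\xi|}$;
\item $0<\alpha<1/2$.
\end{itemize}
The hypotheses of \cite[\S2.2]{BGK} imply these. Strict convexity is used there in the sense $V''>0$, and the second item follows from $|V'|\le C(1+|V|)$ by Gr\"onwall's lemma. Define $a<b$ by $V'(b)=-V'(a)=\Omega$.

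In the variables $x_i=T\lambda_i$, the integrand of $Z_N[V]$ is $\exp\{\sum_{i<j}s(x_i-x_j)-N\sum_iU(x_i)\}$, where $U(x)=TV(x/T)$. The equilibrium measure $\mu_{\rm eq}$ is the probability measure minimising $\int U\dd\mu-\frac12\iint s(x-y)\,\dd\mu\,\dd\mu$. We only use its classical variational characterisation \cite{ST,BGK2}: the support is compact and, for some constant $C_{\rm eq}$,
\begin{equation}\label{EL}
\Phi_{\rm eq}=U-s*\mu_{\rm eq}-C_{\rm eq}\quad\text{is $\le0$ on the support and $\ge0$ Lebesgue-almost everywhere.}
\end{equation}
The support has no gap, since $\Phi_{\rm eq}$ would be strictly convex, hence negative, in a gap. We write it $[A,B]=[Ta_N,Tb_N]$ and put $L=B-A$. The numbers $a_N,b_N$ are those of \cite{BGK}, and the quadratic potential $W_{G;N}$ used there is
\[
W(\xi)=\frac{\Omega\,[\xi^2-(a_N+b_N)\xi]}{b_N-a_N-2M_1/T}.\qquad\text{We set }V^\pm=V\pm W .
\]

\subsection{The expansion of $Z_N[V]$}

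By Lemma~\ref{lem:m} below, there is a probability density $m$ on $]0,\infty[$ with Laplace transform $M$. Let $X,Y$ be independent with density $m$. The symbol $\E$ always denotes the expectation over $X$ and $Y$. Note that $M_n=\E X^n/n!$.

\begin{theorem}\label{thm:main}
As $N\to\infty$,
\begin{equation}\label{main}
\ln\frac{Z_N[V]}{Z_N[W]}=-N^{2+\alpha}\sum_{p=0}^{\lfloor2/\alpha\rfloor+1}\frac{\capricornus_p[V]}{N^{\alpha p}}
+N^\alpha\gimel_0\big(\leo(b_N)-\leo(a_N)\big)+\aleph_0\big(\leo'(b_N)+\leo'(a_N)\big)+o(1).
\end{equation}
Here
\[
\leo=\frac{V'-W'}{V''-W''}\ln\frac{V''}{W''},\qquad \gimel_0=\frac{\E\,\widetilde S''(X-Y)}{4\Omega},\qquad \aleph_0=-\frac1{24}-M_1\gimel_0,
\]
and
\begin{multline}\label{capri}
\capricornus_p[V]=\frac{u_{p+1}}2\int_{a_N}^{b_N}V^-\,(V^+)^{(p+2)}\,\dd\xi\\
+\sum_{r+\ell=p-1}\frac{\daleth_{r,\ell}}{2\,r!}\Big\{(-1)^\ell\big[(V^-)^{(r)}(V^+)^{(\ell+2)}\big](a_N)+(-1)^r\big[(V^-)^{(r)}(V^+)^{(\ell+2)}\big](b_N)\Big\},
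\end{multline}
with
\[
u_{p+1}=\frac1{2\Omega}\sum_{j=0}^p(-1)^jM_jM_{p-j},\qquad \daleth_{r,\ell}=-\frac{r!}{2\Omega}\sum_{j=0}^\ell(-1)^jM_jM_{r+\ell+1-j}.
\]
\end{theorem}

This is the Taylor expansion of a closed formula.

\begin{theorem}\label{thm:closed}
Up to $O(N^{-\alpha}+N^{2\alpha-1})$,
\begin{equation}\label{closed}
\ln\frac{Z_N[V]}{Z_N[W]}=-\frac{N^{2+\alpha}}{4\Omega}\,\E\int_{[a_N+\frac XT,\,b_N-\frac YT]}V^-(\xi)\,(V^+)''\Big(\xi+\frac{Y-X}T\Big)\dd\xi\;-\;\frac1{24}\ln\frac{V''(a_N)V''(b_N)}{(W'')^2}.
\end{equation}
\end{theorem}

\subsection{The approximate inverse and the equilibrium measure}

For $g$ smooth on $[A,B]$ and $x\in\,]A,B[$, define
\begin{equation}\label{defW}
\cW[g](x)=\frac1{2\Omega}\,\E\big[g(x-X+Y)\,;\;X<x-A,\ Y<B-x\big],\qquad \cA[g]=\frac{\cW[g]}{\cW[1]} .
\end{equation}
We extend $\cW[g]$ by zero. The number $\cA[g](x)$ is an average of values of $g$ on $[A,B]$. The substitution $x=u+X$ gives
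\begin{equation}\label{pairing}
\int\tilde g\,\cW[g]=\frac1{2\Omega}\,\E\int_{[A,\,B-X-Y]}\tilde g(u+X)\,g(u+Y)\,\dd u .
\end{equation}

\begin{prop}\label{prop:inv}
Let $[A,B]$ be any interval of large length $L$. Norms are taken on $[A,B]$.

(i) The function $\cA[g]$ is smooth on the closed interval, with $\cA[g](A)=\E[g(A+X)\,|\,X<L]$ and $\cA[g](B)=\E[g(B-X)\,|\,X<L]$. Moreover
\begin{gather}
|\cA[g]^{(j)}(x)|\le C_j\max_{i\le j}\ \sup_{y\in[A,B]}e^{-c|x-y|}\,|g^{(i)}(y)|,\label{local}\\
\cA[g]'=\tfrac23\,\cA[g']+O(e^{-cL}\|g\|_\infty)\quad\text{at $A$ and at $B$.}\label{twothirds}
\end{gather}
The function $\cW[g]$ is $\frac12$-H\"older on $\R$.

(ii) For smooth $f$, up to $O(e^{-cL}\|f\|_{C^2})$,
\begin{equation}\label{inverse}
S*\cW[f']=f-\frac{\cA[f](A)+\cA[f](B)}2\ \text{ on }[A,B],\qquad\int\cW[f']=\frac{\cA[f](B)-\cA[f](A)}{2\Omega}.
\end{equation}
\end{prop}

We interpolate along $U_t(x)=T\,[(1-t)W+tV](x/T)$, $0\le t\le1$.

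\begin{prop}\label{prop:ends}
We have $a_N\to a$ and $b_N\to b$. Moreover $\cA[U_t'](A)\simeq-\Omega$ and $\cA[U_t'](B)\simeq\Omega$.
\end{prop}

To a smooth function $\phi$ we attach the smooth kernels
\begin{equation}\label{defK}
K_\phi(x,y)=S(x-y)\big(\phi(x)-\phi(y)\big)=\widetilde S(x-y)\int_0^1\phi'\big(zx+(1-z)y\big)\dd z,\qquad\Lambda_\phi=\partial_x\partial_yK_\phi .
\end{equation}

\begin{prop}\label{prop:trace}
For $\psi\in C_c^\infty(\R)$, up to $O(e^{-cL}\|\psi\|_{C^3(\R)})$,
\[
\mathcal T[\psi]:=\frac1{4\Omega}\,\E\int_{[A,\,B-X-Y]}\Lambda_\psi(u+X,u+Y)\,\dd u=\gimel_0\big(\psi(A)-\psi(B)\big)+\frac{\psi'(A)+\psi'(B)}{16}.
\]
\end{prop}

\subsection{The overall strategy}

By Propositions~\ref{prop:inv} and~\ref{prop:ends}, $\cW[U_t'']$ is an equilibrium density for $U_t$, up to exponentially small errors. It produces the first term of \eqref{closed}. The Schwinger--Dyson equation shows that the fluctuations add $-\mathcal T[\psi]$ to the $t$-derivative of the free energy, where $\psi=\cA[\partial_tU_t']/\cA[U_t'']$. This function is exponentially small at $A$ and $B$. The constant in \eqref{closed} is then $\frac1{24}=\frac1{16}\cdot\frac23$.

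\section{The Schwinger--Dyson approach}\label{sec:SD}

Let $I=[A-1,B+1]$ and $d(x)=\operatorname{dist}(x,[A,B])$. By Proposition~\ref{prop:ends}, $L$ is of order $T$. Within bounded distance of $I$ we have $U_t''\ge c/T$ and $U_t^{(j)}=O(T^{1-j})$.

Let $\rho$ be the probability density proportional to $\cW[U_t'']$. By \eqref{inverse} and Proposition~\ref{prop:ends}, the normalising constant is $\simeq1$, and
\[
0\le\rho\le C/T,\qquad S*\rho\simeq U_t'\quad\text{on }[A,B].
\]
Let $\Phi=U_t-s*\rho+{\rm const}$, with $\Phi(A)=0$. This function is $C^1$. We have $\Phi'\simeq0$ on $[A,B]$, and $\Phi''\ge U_t''$ outside. Hence
\begin{equation}\label{Phi}
\Phi\simeq0\ \text{ on }[A,B],\qquad\Phi\ge\frac cT\min(d,d^2)-Ce^{-cT}\ \text{ on }\R .
\end{equation}

Let $x_1,\dots,x_N$ follow the Gibbs law with potential $U_t$. Set
\[
\nu=\sum_i\delta_{x_i}-N\rho,\qquad h(x)=\nu(]x,\infty[),\qquad h[g]=\int hg .
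\]
Since $\nu$ has mass zero, $\int f\,\dd\nu=h[f']$.

\subsection{A priori estimates}

\begin{prop}\label{prop:apriori}
Let $\eta=(1-2\alpha)/10$. With probability $1-O(N^{-\infty})$, uniformly in $t$,
\[
\|h\|_{L^2}^2\le CN\ln N\qquad\text{and}\qquad\max_id(x_i)\le N^{-\eta}.
\]
\end{prop}

\Proof The Gibbs density is proportional to $e^{-\mathcal H}$, where
\[
\mathcal H=N\sum_i\Phi(x_i)-\frac12\iint_{x\ne y}s(x-y)\,\dd\nu\,\dd\nu .
\]
Cut $N\rho$ into $N$ probability densities $\rho_i$ carried by consecutive intervals, and draw the $x_i$ independently from the $\rho_i$. The mean of $\mathcal H$ is then $N^2\int\Phi\rho+\frac12\sum_i\iint s(x-y)\rho_i(x)\rho_i(y)$. This is at most $1+\Omega L$, because $s(x)\le\Omega|x|$. As $\rho_i\le N$, Jensen's inequality gives $\int e^{-\mathcal H}\ge e^{-CN\ln N}$.

To bound $\mathcal H$ from below, integrate the identity
\[
-s(x)=-\Omega|x|+\ln4+\sum_{j=1}^2\sum_{n\ge1}\frac{e^{-n|x|/\tau_j}}n
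\]
against $\nu\otimes\nu$ off the diagonal. The first term gives $2\Omega\|h\|^2_{L^2}$. The constant and the terms $n\le N$ form a positive definite kernel of size $O(\ln N)$ on the diagonal, so they give at least $-CN\ln N$. The terms $n>N$ form a non-negative kernel with integral $O(1/N)$. For this kernel only the cross terms between $\sum\delta_{x_i}$ and $N\rho$ are negative, and they are $O(N)$. Therefore
\[
\mathcal H\ge N\sum_i\Phi(x_i)+\Omega\|h\|_{L^2}^2-CN\ln N .
\]
By \eqref{Phi}, $\int e^{-N\Phi}\le CT$. So the Gibbs mean of $\exp(\Omega\|h\|_{L^2}^2)$ is at most $e^{CN\ln N}$, and Markov's inequality gives the first bound.

Now consider a configuration that satisfies the first bound and has $x_1=B+d$ with $d\ge N^{-\eta}$. For $\epsilon\ge0$ put
\[
f_\epsilon(z)=s\big(\max(|z-x_1|,\epsilon)\big)-\int_{B-1}^Bs(z-y)\,\dd y .
\]
We estimate the conditional density of $x_1$ given the other points. Bound its normalising constant from below by Jensen's inequality on $[B-1,B]$. The logarithm of this density is then at most
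\[
1-N\Phi(x_1)+\sum_{i\ge2}f_0(x_i)-N\!\int f_0\rho\ \le\ 1-N\Phi(x_1)+h[f_\epsilon']-f_\epsilon(x_1)+\frac{CN\epsilon}T ,
\]
since $f_0\le f_\epsilon$ and $\int(f_\epsilon-f_0)\le C\epsilon$. Take $\epsilon=N^{-3\eta}$. The function $f_\epsilon'$ differs from $\Omega[\operatorname{sgn}(z-x_1)-\operatorname{sgn}(z-B)]$ by $O(\epsilon^{-1/2})$ in $L^2$, and $|f_\epsilon(x_1)|\le C(d+\ln N)$. As $N/T=N^{1/2+5\eta}$, the last three terms add up to at most $CN^{1/2+2\eta}(1+d)$. On the other hand \eqref{Phi} gives $N\Phi(x_1)\ge cN^{1/2+3\eta}(1+d)$.

The conditional density is thus at most $e^{-\sqrt N(1+d)}$ at such configurations. Integrate over $d$, argue in the same way at $A$, and sum over the $N$ particles. \qed

From now on we condition on the event that all $x_i$ lie in $I$. Let $Z_t^I$ be the corresponding partition function, $\langle\cdot\rangle$ the mean, and $\|\cdot\|_q$ the $L^q$ norm of random variables. The conditioning changes the free energy by $O(N^{-\infty})$ and preserves Proposition~\ref{prop:apriori}. Now $|h|\le N\mathbf 1_I$ always, so for every $q$
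\begin{equation}\label{rough}
\|h[g]\|_q\le C_q\sqrt{N\ln N}\;|g|_1 .
\end{equation}

\subsection{The Schwinger--Dyson equation}

For $\phi\in C_c^\infty(\R)$ put $Q[\phi]=\frac12\iint K_\phi\,\dd\nu\,\dd\nu=\frac12\iint\Lambda_\phi(x,y)h(x)h(y)\,\dd x\,\dd y$. We first separate the variables in $Q$.

\begin{lemma}\label{lem:sep}
Fix $k\ge1$. Let $\chi(x)=\mathbf 1_{x>0}\,x^ke^{-x}/k!$ and $\chi_u=\chi(\cdot-u)$, so that $|\chi_u|_k=|\chi|_k<\infty$. There is a kernel $\widetilde\Lambda_\phi$ with $\|\widetilde\Lambda_\phi\|_{L^1(\R^2)}\le C_k|\phi'|_{2k+4}$ such that
\[
\Lambda_\phi(x,y)=\iint\widetilde\Lambda_\phi(u,v)\chi_u(x)\chi_v(y)\,\dd u\,\dd v,\qquad Q[\phi]=\frac12\iint\widetilde\Lambda_\phi(u,v)\,h[\chi_u]\,h[\chi_v]\,\dd u\,\dd v .
\]
\end{lemma}

\Proof Since $(1+\partial)^{k+1}\chi=\delta$, we take $\widetilde\Lambda_\phi=(1+\partial_x)^{k+1}(1+\partial_y)^{k+1}\Lambda_\phi$. Each derivative of order $n$ of $\Lambda_\phi$ has $L^1$ norm at most $C|\phi'|_{n+2}$. On $|x-y|\le1$ this follows from the second expression in \eqref{defK}, by integrating first with $x-y$ fixed. On $|x-y|\ge1$ it follows in the same way from
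\[
\Lambda_\phi=-S''(x-y)\big(\phi(x)-\phi(y)\big)-S'(x-y)\big(\phi'(x)+\phi'(y)\big)
\]
and the exponential decay of the derivatives of $S$. \qed

For $g\in C_c^\infty(\R)$ set $\phi_g=\cA[g]/\cA[U_t'']$ on $[A,B]$. Then $\phi_g\rho$ equals $\cW[g]$ times a constant $\simeq1$. Extend $\phi_g$ smoothly, with support in the interior of $I$. By Seeley's extension theorem \cite{See}, this can be done so that each $C^k$ norm outside $[A,B]$ is at most $C_k\|\phi_g\|_{C^k[A,B]}$. The supremum in \eqref{local} is at most $C\int e^{-c|x-y|}(|g^{(i)}|+|g^{(i+1)}|)(y)\,\dd y$. Also $\cA[U_t'']\ge c/T$, and its derivatives are $O(1/T)$. Hence
\begin{equation}\label{phibound}
|\phi_g|_k\le C_k\,T\,|g|_{k+1}.
\end{equation}

\begin{prop}\label{prop:SD}
For $g\in C_c^\infty(\R)$ there is a random variable $\varepsilon_g$ such that, for all smooth $F$ on $I^N$,
\begin{equation}\label{SD}
\big\langle(h[g]+\varepsilon_g)F\big\rangle=\frac1N\Big\langle Q[\phi_g]\,F+\sum_i\phi_g(x_i)\,\partial_iF\Big\rangle .
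\end{equation}
Moreover $\|\varepsilon_g\|_q\le C_qN^{-2}|g|_k$ for all $q$, where $k$ depends only on $\alpha$.
\end{prop}

\Proof Write $\phi=\phi_g$. Since $K_\phi(x,x)=2\phi'(x)$, integration by parts gives
\[
\Big\langle\sum_i\phi(x_i)\partial_iF+F\Big\{\frac12\sum_{i,j}K_\phi(x_i,x_j)-N\sum_i(U_t'\phi)(x_i)\Big\}\Big\rangle=0 .
\]
Substitute $\sum\delta_{x_i}=N\rho+\nu$. The braces become $Q[\phi]-N\int\Xi\,\dd\nu-N^2\int\phi\,(U_t'-S*\rho)\rho$, where
\[
\Xi=U_t'\phi-\int K_\phi(\cdot,y)\rho(y)\,\dd y=\phi\,(U_t'-S*\rho)+S*(\phi\rho).
\]
Let $n=\lceil4/\eta\rceil$ and $k=n+3$, and assume $|g|_k=1$. By \eqref{inverse} and the second expression for $\Xi$, there is a primitive $f$ of $g$ such that $r=\Xi-f\simeq0$ on $[A,B]$. We obtain \eqref{SD} with
\[
\varepsilon_g=\int r\,\dd\nu+N\int\phi\,(U_t'-S*\rho)\rho\simeq\sum_ir(x_i).
\]
The first expression for $\Xi$, with \eqref{defK} and \eqref{phibound}, gives $\|r\|_{C^n(I)}\le CT^2\le CN$. For $x\in I$, take the $n$-th finite difference of $r$ with step $d(x)$, going from $x$ into $[A,B]$. It yields
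\[
|r(x)|\le2^n\sup_{[A,B]}|r|+CN\,d(x)^n .
\]
Thus $|\varepsilon_g|\le CN^{-2}$ when $\max_id(x_i)\le N^{-\eta}$. The complementary event has probability $O(N^{-\infty})$, and there $|\varepsilon_g|\le CN^2$. \qed

\subsection{Asymptotic analysis of the equation}

\begin{prop}\label{prop:Q}
There is $k$ such that $\langle Q[\psi]\rangle=\mathcal T[\psi]+O\big(\frac TN|\psi'|_k\big)$ for all $\psi\in C^\infty_c(\R)$.
\end{prop}

\Proof Call a sequence $R=R_N\ge1$ \emph{admissible} if for every $q$ there are $C,k$ such that $\|h[g]\|_q\le CR\,|g|_k$ for all $g\in C_c^\infty(\R)$. By density such a bound extends to $g=\chi_u$.

Suppose that $R$ is admissible. Lemma~\ref{lem:sep} and H\"older's inequality give $\|Q[\phi]\|_q\le CR^2|\phi'|_k$, with a larger $k$. Let $q$ be even, let $|g|_k=1$ with $k$ large enough, and take $F=h[g]^{q-1}$ in \eqref{SD}. We have $\partial_ih[g]=g(x_i)$ and, for any $\tilde g$,
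\begin{equation}\label{lastterm}
\frac1N\sum_i(\phi_g\tilde g)(x_i)=\int\tilde g\,\phi_g\rho+\frac1N\,h[(\phi_g\tilde g)'] .
\end{equation}
For $\tilde g=g$, the $L^q$ norm of \eqref{lastterm} is $O(1+TR/N)$, by \eqref{phibound}. So $y=\|h[g]\|_q$ satisfies
\[
y^q\le C\,\frac{TR^2}N\,y^{q-1}+C\Big(1+\frac{TR}N\Big)y^{q-2}.
\]
It follows that $1+TR^2/N$ is admissible.

By \eqref{rough} we may start from $R=\sqrt{N\ln N}$. For $R\le\sqrt{N\ln N}$ we have $1+TR^2/N\le1+N^{-\eta}R$. After finitely many steps, $R=1$ is therefore admissible.

Now take $F=h[\tilde g]$ in \eqref{SD} and use \eqref{lastterm}. For $k$ large enough,
\[
\langle h[g]\,h[\tilde g]\rangle=\int\tilde g\,\cW[g]+O\Big(\frac TN|g|_k|\tilde g|_k\Big).
\]
Apply this to $\tilde g=\chi_u$ and $g=\chi_v$, and integrate against $\frac12\widetilde\Lambda_\psi(u,v)$. By \eqref{pairing} and Lemma~\ref{lem:sep}, the main term is $\mathcal T[\psi]$. \qed

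\subsection{Proof of Theorem \ref{thm:closed}}

Let $H=U_1-U_0$. Choose $g\in C_c^\infty(\R)$ equal to $H'$ on $I$, with $|g|_k=O(T)$ for each $k$, and put $\psi=\phi_g$. Equation \eqref{SD} with $F=1$ gives
\[
\partial_t\ln Z_t^I=-N^2\int H\rho-N\langle h[g]\rangle=-N^2\int H\,\cW[U_t'']-\langle Q[\psi]\rangle+O(T/N).
\]

The functions $H'$ and $TU_t''$ are $O(1)$ on $[A,B]$, and their derivatives are $O(1/T)$. The same holds for their images under $\cA$. Indeed $\cA$ preserves constants, so we may subtract the value at $x$ before applying \eqref{local}. Hence on $[A,B]$ we have $\psi=O(T)$, and $\psi^{(j)}=O(1)$ for $j\ge1$. On the two remaining unit intervals of $I$ all derivatives are $O(T)$. Thus $|\psi'|_k=O(T)$, and Proposition~\ref{prop:Q} gives $\langle Q[\psi]\rangle=\mathcal T[\psi]+O(T^2/N)$.

By Proposition~\ref{prop:ends}, $\cA[H']\simeq0$ at $A$ and $B$. At these two points \eqref{twothirds} therefore gives
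\[
\psi\simeq0,\qquad\psi'\simeq\frac23\,\frac{\cA[H'']}{\cA[U_t'']}=\frac23\,\partial_t\ln\cA[U_t''] .
\]
By Proposition~\ref{prop:trace},
\[
\partial_t\ln Z_t^I=-N^2\int H\,\cW[U_t'']-\frac1{24}\,\partial_t\ln\Big(\cA[U_t''](A)\,\cA[U_t''](B)\Big)+O(T^2/N).
\]
Integrate over $t\in[0,1]$. The first term gives $-\frac12N^2\int H\,\cW[U_0''+U_1'']$, which is the first term of \eqref{closed}. For the second, $T\cA[U_0'']=W''$, while $T\cA[U_1''](A)=V''(a_N)+O(1/T)$ and likewise at $B$. \qed

\section{The inversion of the convolution by $S$}\label{sec:inv}

\subsection{The problem on a half-line}

We use Kanter's formula \cite[Corollary 4.1]{Kan}; see also \cite[(3.1)]{Sim}. Let $0<\kappa<1$, let $\Theta$ be uniform on $]0,\pi[$, and let $\mathcal E$ be an independent standard exponential variable. Let $\mathcal Z$ be the positive stable variable with Laplace transform $e^{-p^\kappa}$. Then $\mathcal Z^{-\kappa}$ has the law of $\mathcal E^{1-\kappa}b_\kappa(\Theta)$, where
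\[
b_\kappa(\theta)=\frac{\sin\theta}{\sin^\kappa(\kappa\theta)\,\sin^{1-\kappa}((1-\kappa)\theta)} .
\]
The moment of order $z$ of $\mathcal Z^{-\kappa}$ is $\Gamma(1+z)/\Gamma(1+\kappa z)$. So the formula says that
\begin{equation}\label{kanter}
\frac1\pi\int_0^\pi b_\kappa(\theta)^z\,\dd\theta=\frac{\Gamma(1+z)}{\Gamma(1+\kappa z)\Gamma(1+(1-\kappa)z)},\qquad\operatorname{Re}z\ge0 .
\end{equation}

\begin{lemma}\label{lem:m}
The function $M$ is the Laplace transform of a probability density $m(x)=x^{-1/2}\widetilde m(x)$ on $]0,\infty[$. Here $\widetilde m$ is smooth and positive on $[0,\infty[$, and all derivatives of $m$ are $O(e^{-x/\tau})$ at infinity. With $\check m(x)=m(-x)$,
\begin{equation}\label{half}
S*m*\check m=\Omega\operatorname{sgn},\qquad S*m=\Omega\quad\text{on }]0,\infty[ .
\end{equation}
\end{lemma}

\Proof Put
\[
x(\theta)=\sum_{j=1}^2\tau_j\ln\frac{\sin\kappa_j\theta}{\kappa_j\sin\theta}=\sum_{n\ge1}\frac{\zeta(2n)}n\sum_{j=1}^2\tau_j(1-\kappa_j^{2n})\Big(\frac\theta\pi\Big)^{2n}.
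\]
By \eqref{kanter} with $\kappa=\kappa_1$ and $z=\tau p$, the variable $x(\Theta)$ has Laplace transform $M$. The series has positive coefficients, so $\theta^2$ is an analytic function of $x\in[0,\infty[$ with positive derivative. The function $e^{-x(\theta)/\tau}$ is analytic at $\theta=\pi$ and has a simple zero there. So for large $x$, $\theta$ is an analytic function of $e^{-x/\tau}$. The claims on $m=\pi^{-1}\dd\theta/\dd x$ follow.

With the convention $\hat f(k)=\int f(x)e^{ikx}\dd x$, we have $\widehat{S'}(k)=\pi k\sum_j\coth(\pi\tau_jk)$ and $\hat m(k)=M(-ik)$. The identity $\Gamma(1+iy)\Gamma(1-iy)=\pi y/\sinh\pi y$ gives
\begin{equation}\label{WH}
\widehat{S'}(k)\,M(-ik)\,M(ik)=2\Omega .
\end{equation}
Thus $S'*m*\check m=2\Omega\delta$. Since $S*m*\check m$ is odd, it equals $\Omega\operatorname{sgn}$. By Stirling's formula,
\begin{equation}\label{stirling}
M(p)\sim\sqrt{\Omega/(\pi p)}\qquad\text{as }p\to\infty,\ \operatorname{Re}p\ge0 .
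\end{equation}
So the transform $2\Omega/M(ik)$ of $S'*m$ is holomorphic and polynomially bounded in $\operatorname{Im}k\le0$. By the Paley--Wiener theorem, $S'*m$ vanishes on $]0,\infty[$. Hence $S*m$ is constant there, and convolving with $\check m$ shows that the constant is $\Omega$. \qed

\subsection{Proof of Proposition \ref{prop:inv}}

(i) Let $\pi_\ell$ be the law of $X$ given $X<\ell$. Then $\cA[g](x)=\iint g(x-u+v)\,\dd\pi_{x-A}(u)\,\dd\pi_{B-x}(v)$. For smooth $\gamma$,
\[
\int\gamma\,\dd\pi_\ell=\frac{\int_0^\ell\gamma\,m}{\int_0^\ell m}=\frac{\int_0^1\gamma(\ell z)\,\widetilde m(\ell z)\,z^{-1/2}\dd z}{\int_0^1\widetilde m(\ell z)\,z^{-1/2}\dd z}.
\]
Use the first quotient for $\ell\ge1$ and the second for $\ell\le1$. They show that $\int\gamma\,\dd\pi_\ell$ is smooth in $\ell\in[0,\infty[$, and that its $j$-th derivative is at most $C_j\max_{i\le j}\sup_{u\le\ell}e^{-cu}|\gamma^{(i)}(u)|$. Apply this in $u$ and in $v$. As $|u-v|\le u+v$, we obtain \eqref{local}.

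At $\ell=0$, the value is $\gamma(0)$ and the derivative is $\gamma'(0)/3$. At $\ell=L$, the derivative is $O(e^{-cL}\|\gamma\|_\infty)$. This gives the boundary values, and \eqref{twothirds} with $\frac23=1-\frac13$. Finally $2\Omega\,\cW[1](x)=\int_0^{x-A}m\cdot\int_0^{B-x}m$ is $\frac12$-H\"older, hence so is $\cW[g]=\cW[1]\,\cA[g]$.

\medskip
(ii) Assume $\|f\|_{C^2}\le1$, and write $\approx$ for equality up to $O(e^{-cL})$. Extend $f$ with bounded $C^2$ norm, so that $g=f'$ is supported in $[A-1,B+1]$. Put $f_A=\E f(A+X)\approx\cA[f](A)$ and $f_B=\E f(B-X)\approx\cA[f](B)$. By \eqref{pairing},
\[
2\Omega\int\cW[g]=\E\big[f(B-X)-f(A+Y)\,;\,X+Y<L\big]\approx f_B-f_A .
\]
This is the second formula in \eqref{inverse}. By reflection, it suffices to prove the first for $A<x\le A+L/2$.

Dropping the constraint on $Y$ in \eqref{defW} gives the function
\[
\cW_+=\frac1{2\Omega}\,m*\big(\mathbf 1_{]A,\infty[}\cdot(\check m*g)\big),\qquad2\Omega\int\cW_+=f(\infty)-f_A .
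\]
Write $\mathbf 1_{]A,\infty[}=1-\mathbf 1_{]-\infty,A]}$ and use the two identities \eqref{half}. For $x>A$ we get
\[
S*\cW_+(x)=\frac12\operatorname{sgn}*\,g(x)-\frac12\int_{-\infty}^A\check m*g=f(x)-\frac{f(\infty)+f_A}2 .
\]
The difference $\Delta=\cW_+-\cW[g]$ vanishes to the left of $A$, and its $L^1$ norm is $O(L)$. On $]-\infty,B-L/4]$ it only involves $Y\ge L/4$, so its $C^{1/2}$ norm there is $\approx0$. For $y>B-L/4$ we have $S(x-y)\approx-\Omega$. Therefore
\[
S*\Delta(x)\approx-\Omega\int\Delta\approx-\frac{f(\infty)-f_B}2 .
\]
Subtracting, $S*\cW[g](x)\approx f(x)-(f_A+f_B)/2$. \qed

\subsection{The support of the equilibrium measure: proof of Proposition \ref{prop:ends}}

The argument adapts the Mhaskar--Saff functional \cite[Chapter IV]{ST}. Since $S\ge\Omega$ on $]0,\infty[$, \eqref{EL} gives
\begin{equation}\label{outside}
0\le\Phi_{\rm eq}(x)\le U(x)-U(B)-\Omega(x-B)\qquad\text{for }x>B .
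\end{equation}
Hence $U'(B)\ge\Omega$, that is $b_N\ge b$. Likewise $a_N\le a$. In particular $L\ge cT$ and $|A|+|B|\le CL$.

The function $s*m$ is continuous. It decreases on $]-\infty,0]$, and by \eqref{half} it has slope $\Omega$ on $[0,\infty[$. So $s*m(y)\ge s*m(0)+\Omega y$, with equality for $y\ge0$. Averaging the definition of $\Phi_{\rm eq}$ gives
\[
G(z):=\E\,U(z+X)+\Omega z=\E\,\Phi_{\rm eq}(z+X)+C_{\rm eq}+\int\big[s*m(y-z)+\Omega z\big]\dd\mu_{\rm eq}(y).
\]
The last integral is minimal at $z=A$. The term $\E\,\Phi_{\rm eq}(z+X)$ is non-negative. At $z=A$ only the event $X>L$ contributes to it, so it is $\simeq0$ by \eqref{outside} and the growth assumption on $V'$. Hence $G(A)\simeq\min G$.

The convex functions $\xi\mapsto G(T\xi)/T$ converge locally uniformly to $V(\xi)+\Omega\xi$, whose only minimiser is $a$. So $a_N\to a$, and likewise $b_N\to b$.

For $|z-A|\le1$ we now have $G(z)\simeq\widetilde G(z):=\E[U(z+X)\,|\,X<L]+\Omega z$, and $\widetilde G''$ is bounded. Since $\widetilde G(A\pm\delta)\ge\widetilde G(A)-Ce^{-cT}$, we get $|\widetilde G'(A)|\le C\delta+Ce^{-cT}/\delta$ for $0<\delta\le1$. Thus $\cA[U'](A)+\Omega=\widetilde G'(A)\simeq0$. The same argument applies at $B$, and this settles $t=1$.

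For $t=0$, the definition of $W$ gives $\E\,U_0'(B-X)=W'(b_N-M_1/T)=\Omega$, and similarly $\E\,U_0'(A+X)=-\Omega$. The general case follows by linearity. \qed

\section{Asymptotic analysis of integrals}\label{sec:int}

\subsection{The double integral: proof of Proposition \ref{prop:trace}}

\begin{lemma}\label{lem:D}
If $\psi$ is smooth and its derivatives grow at most polynomially on $[0,\infty[$, then
\[
D[\psi]:=\E\,\Lambda_\psi(X,Y)=-4\Omega\gimel_0\,\psi'(0)-\frac\Omega4\,\psi''(0).
\]
\end{lemma}

\Proof By \eqref{defK}, $D$ is a distribution of order at most $3$. Let $m_\epsilon$ be the convolution of $m$ with a mollifier supported in $[-\epsilon,\epsilon]$. For $\psi\in C_c^\infty(\R)$, integration by parts and the oddness of $S$ give
\[
D[\psi]=\lim_{\epsilon\to0}\iint K_\psi(x,y)\,m_\epsilon'(x)\,m_\epsilon'(y)\,\dd x\,\dd y=2\lim_{\epsilon\to0}\int\psi\;m_\epsilon'\;(S*m_\epsilon)' .
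\]
Now $m_\epsilon'$ vanishes to the left of $-\epsilon$. By \eqref{half}, $(S*m_\epsilon)'$ vanishes to the right of $\epsilon$. So $D$ is supported at $0$, and $D[\psi]=\sum_{j=0}^3c_j\psi^{(j)}(0)$. By truncation this extends to all $\psi$ as in the statement. The choices $\psi=1$ and $\psi=x$ give $c_0=0$ and $c_1=-\E\,\widetilde S''(X-Y)=-4\Omega\gimel_0$.

To find $c_2$ and $c_3$, take $\psi=e^{-px}$ and let $p\to+\infty$. By \eqref{defK},
\[
D[e^{-px}]=-\int_0^1\E\Big[\big\{p^3z(1-z)\widetilde S+p^2(2z-1)\widetilde S'-p\widetilde S''\big\}(X-Y)\;e^{-pzX-p(1-z)Y}\Big]\dd z .
\]
We have $|\widetilde S(X-Y)-2|\le C(X+Y)$, and $\widetilde S'$, $\widetilde S''$ are bounded. Since $m(x)\le Cx^{-1/2}$, we also have $\E[X^je^{-yX}]\le Cy^{-j-1/2}$ for $y>0$ and $j=0,1$. Using \eqref{stirling} and dominated convergence,
\[
D[e^{-px}]=-2p^3\int_0^1z(1-z)M(pz)M(p(1-z))\,\dd z+O(p)\ \sim\ -\frac{2\Omega p^2}\pi\int_0^1\sqrt{z(1-z)}\,\dd z=-\frac\Omega4p^2 .
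\]
Hence $c_3=0$ and $c_2=-\Omega/4$. \qed

To prove the proposition, suppose first that $\psi$ vanishes to the right of $B-L/3$. Replacing the upper limit $B-X-Y$ by $+\infty$ changes nothing unless $X+Y>L/3$. This event has probability $O(e^{-cL})$. Up to the stated error,
\[
\mathcal T[\psi]=\frac1{4\Omega}\int_A^\infty D[\psi(u+\cdot)]\,\dd u=-\int_A^\infty\Big(\gimel_0\psi'+\frac{\psi''}{16}\Big)=\gimel_0\psi(A)+\frac{\psi'(A)}{16}.
\]
The functional $\mathcal T$ is invariant under $\psi\mapsto-\psi(A+B-\cdot)$. This covers functions that vanish to the left of $A+L/3$. A smooth cutoff at the midpoint writes any $\psi$ as a sum of the two kinds. \qed

\subsection{The single integral: proof of Theorem \ref{thm:main}}

We expand \eqref{closed}. On the event $X+Y<L$, write the integral as
\[
\int_{a_N}^{b_N}-\int_{a_N}^{a_N+X/T}-\int_{b_N-Y/T}^{b_N}.
\]
Substitute $\xi=a_N+x/T$ in the second integral and $\xi=b_N-x/T$ in the third. Then apply Taylor's formula in $1/T$, up to the total order $P=\lfloor2/\alpha\rfloor+1$. All arguments stay in a fixed compact set and $X$ has exponential tails. So the remainder contributes $O(N^{2+\alpha}T^{-P-1})=o(1)$, and the restriction $X+Y<L$ can then be dropped. The moments that occur are
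\[
\frac{\E(Y-X)^p}{p!}=2\Omega\,u_{p+1},\qquad\frac1{\ell!}\,\E\int_0^Xx^r(X-x-Y)^\ell\,\dd x=-2\Omega\,\daleth_{r,\ell},
\]
by the binomial formula and Euler's beta integral. This gives the sum in \eqref{main}, with the coefficients \eqref{capri}.

It remains to rewrite the logarithm. Expanding $\cA[U_1'-U_0']\simeq0$ at the two edges gives
\[
(V^-)'(a_N)=-\frac{M_1}T(V^-)''(a_N)+O(T^{-2}),\qquad(V^-)'(b_N)=\frac{M_1}T(V^-)''(b_N)+O(T^{-2}).
\]
Also $\leo=(V^-)'\int_0^1\dd t/[(1-t)W''+tV'']$, where the integral and its derivative are bounded on $[a_N,b_N]$. With $\mathcal L=\ln[V''(a_N)V''(b_N)/(W'')^2]$, we obtain
\[
T\big(\leo(b_N)-\leo(a_N)\big)=M_1\mathcal L+O(1/T),\qquad\leo'(b_N)+\leo'(a_N)=\mathcal L+O(1/T).
\]
The two terms of \eqref{main} that involve $\leo$ therefore add up to $(M_1\gimel_0+\aleph_0)\mathcal L+o(1)=-\mathcal L/24+o(1)$, as in \eqref{closed}. \qed

\appendix
\section{Comparison with the coefficients printed in \cite{BGK}}\label{app}

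Nothing here is used above. Numbers refer to the arXiv text of \cite{BGK}, and $R_\downarrow$, $J$, $\mathfrak c_p$, $\mathfrak r$ are the functions in its Theorem 2.3.1. Let $w=m*\check m$ be the density of $X-Y$. From \eqref{defM} and \eqref{WH},
\begin{equation}\label{dict}
\frac1{R_\downarrow(\lambda)}=\frac{i\,M(i\lambda)}{\sqrt{\omega_1+\omega_2}},\qquad\frac J{2\pi}=-\frac{w'}{2\Omega}.
\end{equation}

\paragraph{The objects $W$, $\leo$ and $\gimel_0$.} These are unchanged. The printed value of $\gimel_0$ is $\frac1{2\pi}\int_0^\infty J\widetilde S'$. By \eqref{dict} it equals $\frac1{2\Omega}\int_0^\infty w\widetilde S''$, which is ours.

\paragraph{The coefficients $\capricornus_p$ and $\daleth_{r,\ell}$.} Adding $1$ to $V$ lowers $\ln Z_N[V]$ by $N^{2+\alpha}$ and leaves $a_N$, $b_N$, $W$ unchanged. The printed $\capricornus_0=-\frac1{4\Omega}\int V^-(V^-)''$ then changes only by $O(1/T)$, so it cannot be right. Formula \eqref{capri} is the one obtained by inserting Proposition 6.1.6 of \cite{BGK} into its Proposition 3.4.1. The printed $\daleth_{s,\ell}$ is purely imaginary. By \eqref{dict} it becomes ours when $s+\ell+1-r$ is replaced by $s+\ell+2-r$, both in the factorial and in the order of the derivative.

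\paragraph{The constant $\aleph_0$.} It is printed as $P_1+P_2$, where $P_1$ is the term containing $J$ and $P_2$ is the four-fold integral. The constant for which \eqref{main} holds contains the same two integrals, with other weights, and one more term.

\begin{prop}
$\displaystyle\aleph_0=-\pi P_1-\frac{P_2}2-\frac1{4\pi}\int_0^\infty uJ(u)\widetilde S'(u)\,\dd u$.
\end{prop}

\Proof By \eqref{dict} and Fourier inversion, $2\Omega\,\mathfrak c_p(x)=-\E[X^p;X>x]$. So $2\Omega\,\mathfrak r$ is the function $\mathfrak c(x)=\E[X\,|\,X<x]-M_1$. It decays exponentially, with $\mathfrak c(0)=-M_1$ and $\mathfrak c'(0)=1/3$.

Let $G(x,y)=\int_0^\infty m(x+u)m(y+u)\,\dd u$. In $P_1$ take $(v\mp u)/2$ as variables. In $P_2$ write $(\lambda+\mu)^{-1}=-i\int_0^\infty e^{i(\lambda+\mu)u}\dd u$. With integrals over $x,y>0$, the first a principal value, we find
\[
2\pi P_1=\frac1{2\Omega}\iint\partial_y[w(x-y)]\;\partial_xK_{\mathfrak c},\qquad P_2=\frac1{2\Omega}\iint\partial_yG\;\big[\widetilde S'(x-y)-\partial_xK_{\mathfrak c}\big].
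\]
Note that $w(x-y)-G(x,y)=\int_0^\infty m(x-u)m(y-u)\,\dd u$ and $G(x,0)=w(x)$. Add the two formulas and integrate by parts in $y$:
\[
2\Omega(2\pi P_1+P_2)=-\int_0^\infty D[\mathfrak c(u+\cdot)]\,\dd u+\E\big[\min(X,Y)\widetilde S''(X-Y)\big]-\int_0^\infty w\widetilde S' .
\]
By Lemma~\ref{lem:D}, the first term is $4\Omega M_1\gimel_0-\Omega/12$, and $\E[(X+Y)\widetilde S''(X-Y)]=-D[x^2]=\Omega/2$. Since $2\min(X,Y)=X+Y-|X-Y|$, the other two terms add up to
\[
\frac\Omega4-\int_0^\infty w\,(u\widetilde S')'\,\dd u=\frac\Omega4-\frac\Omega\pi\int_0^\infty uJ\widetilde S'\,\dd u .
\]
Thus $2\pi P_1+P_2=-2\aleph_0-\frac1{2\pi}\int_0^\infty uJ\widetilde S'\,\dd u$. \qed

The additional term appears to have been lost in Lemma 6.3.5 of \cite{BGK}, where an integral with limits depending on $|s|$ is Taylor expanded at $s=0$.

\begin{thebibliography}{99}\small

\bibitem{APS} S. Albeverio, L. Pastur, M. Shcherbina, \emph{On the $1/n$ expansion for some unitary invariant ensembles of random matrices}, Comm. Math. Phys. 224 (2001).

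\bibitem{ACKM} J. Ambj\o rn, L. Chekhov, C. Kristjansen, Yu. Makeenko, \emph{Matrix model calculations beyond the spherical limit}, Nucl. Phys. B 404 (1993).

\bibitem{BLS} F. Bekerman, T. Lebl\'e, S. Serfaty, \emph{CLT for fluctuations of $\beta$-ensembles with general potential}, Electron. J. Probab. 23 (2018); arXiv:1706.09663.

\bibitem{BG} G. Borot, A. Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. 317 (2013); arXiv:1107.1167.

\bibitem{BGK} G. Borot, A. Guionnet, K. K. Kozlowski, \emph{Asymptotic expansion of a partition function related to the sinh-model}, Mathematical Physics Studies, Springer, 2016; arXiv:1412.7721.

\bibitem{BGK2} G. Borot, A. Guionnet, K. K. Kozlowski, \emph{Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction}, Int. Math. Res. Not. (2015).

\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).

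\bibitem{BPS} A. Boutet de Monvel, L. Pastur, M. Shcherbina, \emph{On the statistical mechanics approach in the random matrix theory: integrated density of states}, J. Stat. Phys. 79 (1995).

\bibitem{CR} T. Claeys, S. Romano, \emph{Biorthogonal ensembles with two-particle interactions}, Nonlinearity 27 (2014).

\bibitem{DK} C. Dworaczek Guera, K. K. Kozlowski, \emph{On the equilibrium measure for the Lukyanov integral}, arXiv:2406.00145.

\bibitem{DLP} C. Dworaczek Guera, G. Lambert, L. Peilen, \emph{Mesoscopic transition for $\beta$-ensembles at intermediary temperature}, arXiv:2609.25301.

\bibitem{GS} I. Gohberg, A. Semencul, \emph{On the inversion of finite Toeplitz matrices and their continuous analogs}, Mat. Issled. 7 (1972).

\bibitem{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).

\bibitem{Kan} M. Kanter, \emph{Stable densities under change of scale and total variation inequalities}, Ann. Probab. 3 (1975).

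\bibitem{ST} E. B. Saff, V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{See} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964).

\bibitem{Sim} T. Simon, \emph{Comparing Fr\'echet and positive stable laws}, Electron. J. Probab. 19 (2014); arXiv:1310.1888.

\bibitem{Wang} D. Wang, \emph{Large $N$ limit of the ratio of Lukyanov integrals}, arXiv:2611.00662.

\bibitem{Wid} H. Widom, \emph{Asymptotic inversion of convolution operators}, Publ. Math. IH\'ES 44 (1974), 191--240.

\end{thebibliography}
\end{document}
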